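\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ab}{\A_{\mathrm{bulk}}}
\newcommand{\gpf}{\mathcal{E}^{\mathrm{GP}}}
\newcommand{\gpe}{E^{\mathrm{GP}}}
\newcommand{\gpm}{\Psi^{\mathrm{GP}}}
\newcommand{\hE}{\hat{E}^{\mathrm{GP}}_{\A,\omega}}
\newcommand{\Rh}{R_{\mathrm{h}}}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

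\begin{document}

\title{A Short Proof of the Vortex Ring Theorem\\ for Fast Rotating Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bose-Einstein condensate rotating in a flat trap just below the giant vortex threshold carries a ring of vortices. Rougerie proved this for minimizers of the Gross-Pitaevskii energy on the unit disc, and computed the energy and the vorticity of the ring. We give a short and self-contained proof of these results, under the same hypotheses and with explicit remainders. The upper bound comes from a trial function in closed form. The lower bound and the vorticity asymptotics come from completing a square, after a single growth of vortex balls on the whole annulus occupied by the condensate.
\end{abstract}

\tableofcontents

\section{Introduction}

A rotating Bose-Einstein condensate acquires angular momentum by forming quantized vortices. In a quadratic trap the rotation speed is limited by the trap frequency. A steeper trap allows any speed, and three transitions are then expected \cite{FB}. Vortices appear at a first critical speed. At a second one the centrifugal force empties the center of the trap. At a third one the vortices leave the remaining annulus, and only a circulation around the hole survives. This last state is called a giant vortex. Computations such as those of \cite{FJS} show that, just before it is reached, the vortices form a single ring.

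For the flat trap, the model is the Gross-Pitaevskii (GP) functional on the unit disc $\B$,
\begin{equation}\label{GP}
\gpf[\Psi]=\int_\B |(\nabla-i\Om x^\perp)\Psi|^2-\Om^2r^2|\Psi|^2+\ep^{-2}|\Psi|^4,
\qquad \int_\B|\Psi|^2=1 .
\end{equation}
Let $\gpe$ be its minimum and $\gpm$ any minimizer. Put $L=|\log\ep|$. Correggi, Rougerie and Yngvason \cite{CRY} showed that the bulk has no vortices when $\ep\to0$ with $\ep^2L\,\Om$ fixed above $2/(3\pi)$. Rougerie \cite{R} then established the ring in the regime
\begin{equation}\label{regime}
\Om=\Big(\frac{2}{3\pi}-\Om_1\Big)\frac1{\ep^2L},\qquad \frac{\log L}{L}\ll\Om_1\ll1 .
\end{equation}
Our purpose is to give a simpler proof of the three theorems of \cite{R}, in the whole range \eqref{regime}. We use no estimate from \cite{R} or \cite{CRY}. Apart from the existence and smoothness of minimizers, the only results taken for granted are Sard's theorem and the coarea formula.

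\subsection{Statement of the Main Results}

The objects below are those of \cite{R}. Set
\[
\ell=\frac1{\ep\Om},\qquad \Rh^2=1-\frac{2\ell}{\sqrt\pi},\qquad R_<=\Rh-\ep^{8/7},\qquad \A=\{R_<\le r\le1\}.
\]
The width of $\A$ is of order $\ell$, which is of order $\ep L$. For $a\in\mathbb Z$, minimize the integral \eqref{GP}, restricted to $\A$, among the functions $fe^{i([\Om]-a)\theta}$ with $f$ real and $\int_\A f^2=1$. Call the minimum $\hat E^{\mathrm{GP}}_{\A,a}$. It tends to $+\infty$ with $|a|$, so we may fix an integer $\omega$ at which it is least. Write
\[
n=[\Om]-\omega,\qquad b(r)=\Om r-\frac nr,\qquad \vec B=b\,e_\theta .
\]
The corresponding minimizer $g$ is unique up to sign, smooth and radial, and we take it strictly positive on $\A$. For some $\hat\mu\in\R$ it solves
\begin{equation}\label{eqg}
-\Delta g+(b^2-\Om^2r^2)g+2\ep^{-2}g^3=\hat\mu g\ \text{ in }\A,\qquad \dd_rg=0\ \text{ on }\dd\A .
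\end{equation}
With $j(v)=\mathrm{Im}(\bar v\nabla v)$, the reduced wave function, its current and its intrinsic vorticity are
\[
u=\frac{\gpm}{g\,e^{in\theta}},\qquad j=j(u),\qquad \mu=\curl j .
\]
They are smooth up to the boundary of $\A$, by elliptic regularity for the Neumann problem satisfied by $\gpm$. The potential, the cost function and the radius of the ring are
\[
F(r)=2\int_{R_<}^rg^2b\,ds,\qquad H=\frac L2g^2+F,\qquad
R_*^2=\Rh^2+\ell\Big(\frac2{3\sqrt\pi}+\sqrt{\frac1{9\pi}+\frac{\Om_1}2}\,\Big).
\]

Let $\delta_*$ be the uniform probability measure on the circle $r=R_*$. The solution of $-\nabla\cdot(g^{-2}\nabla h_*)=\delta_*$ that vanishes on $\dd\A$ is
\begin{equation}\label{hstar}
h_*(r)=\frac1{2\pi}\int_{R_<}^rg^2(s)\big(\alpha-\one_{\{s>R_*\}}\big)\frac{ds}s,
\qquad \alpha=\frac{\int_{R_*}^1g^2s^{-1}ds}{\int_{R_<}^1g^2s^{-1}ds}.
\end{equation}
We set
\begin{equation}\label{ID}
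I_*=\int_\A g^{-2}|\nabla h_*|^2=h_*(R_*),\qquad D=-\frac{H(R_*)}{2I_*}.
\end{equation}
In \cite{R}, $I_*$ is the least electrostatic energy of a probability measure $\nu$ on the circle. The definitions agree, because that energy is at least $2\int h_*\,d\nu-I_*=I_*$.

Vorticities are compared on $\ab=\{\Rh+\ep L\Om_1^{1/2}\le r\le1\}$, in the norm
\[
\|\nu\|_g=\sup_{\phi\in C^1_c(\ab)}\frac{|\int\phi\,\nu|}{\big(\int g^{-2}|\nabla\phi|^2\big)^{1/2}+\ep L\|\nabla\phi\|_\infty}.
\]
Test functions have compact support in the interior of $\ab$. The remainders are expressed through
\[
\gamma=\Om_1^2+\frac{\log L}{L},\qquad\text{so that}\qquad L^{-1}\le\gamma\ll\Om_1 .
\]
Throughout, \eqref{regime} holds, $\ep$ is small enough, and $c,C$ are positive constants independent of $\ep$.

\begin{teo}[\textbf{Intrinsic vorticity}]\label{th1}\mbox{}\\
For every minimizer,
\[
\|\mu-D\delta_*\|_g\le C\frac{\sqrt{\gamma\Om_1}}{\ep}\ll\frac{\Om_1}\ep\le C\|D\delta_*\|_g .
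\]
\end{teo}

\begin{teo}[\textbf{Explicit vorticity}]\label{th2}\mbox{}\\
There are finitely many disjoint balls $B_k=B(a_k,r_k)\subset\ab$, with $|u|\ge1-L^{-1}$ on each $\dd B_k$, such that $\mu_e=2\pi\sum_k\deg(u,\dd B_k)\,\delta_{a_k}$ satisfies
\begin{gather*}
\|\mu_e-\mu\|_{(C^1_c(\ab))^*}\le CL^{-1}\le C\Om_1^{3/2}L\ll\|\mu\|_{(C^1_c(\ab))^*},\\
\|\mu_e-D\delta_*\|_g\le C\frac{\sqrt{\gamma\Om_1}}{\ep}\ll\frac{\Om_1}\ep .
\end{gather*}
\end{teo}

\begin{teo}[\textbf{Ground state energy}]\label{th3}\mbox{}\\
We have
\[
\gpe=\hE-\frac{H(R_*)^2}{4I_*}\Big(1+\OO\Big(\frac\gamma{\Om_1}\Big)\Big).
\]
\end{teo}

\begin{rem}
These are Theorems 1.1--1.3 of \cite{R}, with rates in place of $o(1)$. By Lemma \ref{lem:cost} below, the ring contains $D/(2\pi)\sim4\sqrt\pi\,\Om_1/(3\ep)$ vortices and lowers the energy by $H(R_*)^2/(4I_*)=D^2I_*\sim\pi\Om_1^2/(3\ep^2)$.
\end{rem}

The proof in \cite{R} builds on \cite{CRY} and on methods developed for annular condensates \cite{AAB} and for vortices on curves \cite{ABM}. Its upper bound uses Green functions of a weighted operator on small cells, with elliptic estimates uniform in $\ep$. Its lower bound sorts the cells by their energy and that of their neighbors, builds vortex balls in the good cells, and joins the estimates by partitions of unity. A boundary term is controlled through the GP equation. The vortices are then sorted by sign and position, and the electrostatic energy of a modified vorticity is estimated. A possible shortcut above the threshold is mentioned in \cite[Section 1.3]{CRY}, with the comment that it would not suffice below it. The later work \cite{CR} develops ideas of \cite{R} near the first critical speed. None of the steps just listed is needed here, and neither is the exponential decay of $\gpm$ and $g$ in the hole.

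Several ideas that we do use are known. The energy decoupling goes back to \cite{LM}, and the functions $F$, $H$ and $h_*$ come from \cite{CRY,R}. Ball growth is due to Jerrard \cite{J} and Sandier \cite{Sa}; we follow Sandier's version (see also \cite[Chapter 4]{SS}). Jacobian estimates are due to Jerrard and Soner \cite{JS}. Selecting a favorable time during the growth is a familiar device, for instance for dislocations \cite{DGP}. Completing the square around the expected flow is related to the energy splitting of \cite{SS2} and to the dual problem of \cite{BJOS}. The phase of our trial function is that of the classical regular polygon of point vortices. The main new observation is that one global ball growth, stopped at a suitable time, gives sharp enough estimates on the thin annulus.

\subsection{Three Preliminary Facts}

We use the radial coordinate $z$, the length $\lambda$ and the open annulus $U\supset\mathrm{int}\,\ab$ given by
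\[
z=\frac{r^2-\Rh^2}{1-\Rh^2},\qquad \lambda=(\ep\ell)^{2/3},\qquad U=\{L^{-2}<z<1\}.
\]
Note that $\lambda/\ell\le\ep^{1/3}$, that $\lambda\ll\ep^{8/7}$, and that $z(R_*)=\frac12+\OO(\Om_1)$. The first two lemmas concern functions of one variable and are proved in the appendices.

\begin{lem}[\textbf{The giant vortex profile}]\label{lem:g}\mbox{}\\
We have $|b|\le C/\ep$ on $\A$, $|F(1)|\le1$, $\hat\mu\le-\Om^2R_<^2$, and
\begin{equation}\label{gTF}
g^2=\frac{z_++\OO(\lambda/\ell)}{\sqrt\pi\,\ell}\quad\text{uniformly on }\A .
\end{equation}
In particular $g^2\le C/\ell$ on $\A$ and $g^2\ge c/(\ell L^2)$ on $U$.
\end{lem}

\begin{lem}[\textbf{The cost of a vortex}]\label{lem:cost}\mbox{}\\
We have
\[
H(R_*)=-\frac{\Om_1}{4\sqrt\pi\,\ep}(1+\OO(\Om_1)),\qquad I_*=\frac3{64\pi^2}(1+\OO(\Om_1)),
\]
so that $D$ is positive and of order $\Om_1/\ep$. The function $\Phi_*=F+2Dh_*$ satisfies
\begin{equation}\label{obstacle}
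|\Phi_*|\le(1+C\Om_1^2)\,\frac L2\,g^2\quad\text{on }U .
\end{equation}
\end{lem}

\begin{lem}[\textbf{Energy decoupling}]\label{lem:dec}\mbox{}\\
Let $\Psi\in H^1(\B)$ be normalized and write $\Psi=gve^{in\theta}$ on $\A$. Then
\[
\gpf[\Psi]\ge\hE+\E[v],\qquad
\E[v]:=\int_\A g^2|\nabla v|^2-2g^2\vec B\cdot j(v)+\frac{g^4}{\ep^2}(1-|v|^2)^2 ,
\]
with equality if $\Psi$ vanishes outside $\A$.
\end{lem}

\begin{proof}
Subtract $\hat\mu|\Psi|^2$ from the integrand in \eqref{GP}. Outside $\A$ the result is nonnegative, because $\hat\mu\le-\Om^2R_<^2$. On $\A$ the kinetic term equals $|\nabla(gv)|^2-2g^2\vec B\cdot j(v)+b^2g^2|v|^2$, and
\[
\int_\A|\nabla(gv)|^2=\int_\A g^2|\nabla v|^2-|v|^2g\Delta g .
\]
By \eqref{eqg}, the integral over $\A$ is therefore $\E[v]-\ep^{-2}\int_\A g^4$. The case $v=1$ of this identity shows that $-\ep^{-2}\int_\A g^4=\hE-\hat\mu$.
\end{proof}

\subsection{Formal Derivations}

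Write $\np=(-\dd_2,\dd_1)$, so that $\int\phi\curl Y=-\int\np\phi\cdot Y$ when $\phi$ vanishes on the boundary. The flow generated by the expected ring is
\begin{equation}\label{Xstar}
X_*=-\frac{D}{g^2}\np h_*=\frac D{2\pi r}\big(\one_{\{r>R_*\}}-\alpha\big)e_\theta .
\end{equation}
It satisfies
\begin{equation}\label{Xprop}
\curl X_*=D\delta_*,\qquad \|gX_*\|_2^2=D^2I_*,\qquad \np\Phi_*=2g^2(\vec B-X_*).
\end{equation}
If we ignore boundary terms, the last identity gives
\[
\E[u]\ge\int g^2\big(|\nabla u|^2-2X_*\cdot j\big)+\int\Phi_*\,\mu .
\]
A vortex of degree $d$ contributes $2\pi d\,\Phi_*$ to the last integral and has core energy about $\pi|d|Lg^2$. By \eqref{obstacle} the sum is essentially nonnegative, whatever the sign and position of the vortex. Away from the cores, the first integrand equals $g^2|(\nabla-iX_*)u|^2-g^2|X_*|^2|u|^2$. So $\E[u]$ is essentially at least $-D^2I_*$, and near equality forces $j\approx X_*$, that is $\mu\approx D\delta_*$.

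It remains to justify the core energy. The set where $|u|$ is far from $1$ can be covered by balls of total radius about $\ep^{1/2}$. We grow them to total radius $L^{-8}$, and the logarithm of the ratio is the required $L/2$. Both totals are much larger than the width of $\A$, so some balls may cross the annulus. This does no harm. The balls cover only a fraction $\OO(L^{-8})$ of $\A$, and on a ball that is large compared with its distance to the boundary, a test function is controlled by the radius.

Section \ref{sec:up} proves the upper bound and Section \ref{sec:low} the lower bound. The vorticity asymptotics follow in Section \ref{sec:vort}. Appendix A proves Lemma \ref{lem:cost}, and Appendix B, which is independent of everything else, proves Lemma \ref{lem:g}.

\section{Energy Upper Bound}\label{sec:up}

\begin{pro}[\textbf{Upper bound}]\label{pro:up}\mbox{}\\
We have $\gpe\le\hE-D^2I_*+C\gamma\Om_1\ep^{-2}$.
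\end{pro}

Errors of size $\ell^{-2}$ or $D\ell^{-1}\log L$ are $\OO(\gamma\Om_1\ep^{-2})$, and are thus admissible.

\subsection{The trial function}

Identify $\R^2$ with $\mathbb C$. Let $N=[D/(2\pi)]$, $m=[\alpha N]$ and $\tau=N\ep^{3/2}$. By \eqref{regime}, $N\ell\to\infty$ and $\ep^{1/2}/L\le\tau\le\ep^{1/2}$. With
\[
\zeta=(x/R_*)^N,\qquad y=\log|\zeta|=N\log(r/R_*),
\]
define
\[
v=\min\Big(1,\frac{r-R_<}\lambda\Big)\,\frac{\zeta-1}{\max(|\zeta-1|,\tau)}\,e^{-im\theta}.
\]
Thus $|v|\le1$, and $v$ has $N$ equally spaced vortices on the circle $r=R_*$. We have $|v|=1$ outside the rotation invariant set $S=S_1\cup S_2$, where
\[
S_1=\{|y|\le2\tau\},\qquad S_2=\{R_<\le r\le R_<+\lambda\}.
\]
Outside $S$ the current is $j(v)=X_0+Q$, with
\[
X_0=\frac{N\one_{\{r>R_*\}}-m}{r}\,e_\theta,\qquad
Q=\begin{cases}\nabla\arg(1-\zeta),& r<R_*,\\ \nabla\arg(1-1/\zeta),& r>R_*.\end{cases}
\]
Note that $|X_0-X_*|\le C$. The two arguments are single valued, so $Q\cdot e_\theta$ has mean zero on every circle centered at the origin. With $q=e^{-|y|}$ we also have
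\begin{equation}\label{Q}
|Q|=\frac Nr\,\frac q{|1-qe^{iN\theta}|},\qquad
\frac1{2\pi}\int_0^{2\pi}|Q|^2d\theta=\frac{N^2}{r^2}\,\frac1{e^{2|y|}-1},
\end{equation}
the second formula being Parseval's identity for a geometric series.

\subsection{Kinetic energy and interaction with the rotation field}

\begin{proof}[Proof of Proposition \ref{pro:up}]
\emph{Step 1: the set $S$.} On $S_1$ write $\zeta=e^{y+i\vartheta}$ with $|\vartheta|\le\pi$. Then $|\nabla v|\le CN/(|\vartheta|+\tau)$. The area element is at most $CN^{-2}dy\,d\vartheta$, and there are $N$ periods. Hence $\int_{S_1}|\nabla v|^2\le CN$, and the part of $S_1$ where $|v|<1$ has area at most $C\tau^2/N=CN\ep^3$.

On $S_2$ we have $|y|\ge cN\ell\ge1$, so $|\nabla v|\le C(\lambda^{-1}+N)\le C/\lambda$. Also $g^2\le C\lambda/\ell^2$ there, by \eqref{gTF}. Using $\lambda^3=\ep^2\ell^2$, we get
\begin{gather}
\int_Sg^2|\nabla v|^2\le\frac{CN}\ell+\frac C{\ell^2},\qquad
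\int_Sg^2\le C\Big(\frac{\ep^{3/2}}\ell+\frac{\lambda^2}{\ell^2}\Big)\le C\ep^{1/2},\label{S1}\\
\int_\A\frac{g^4}{\ep^2}(1-|v|^2)^2\le\frac C{\ep^2}\Big(\frac{N\ep^3}{\ell^2}+\frac{\lambda^3}{\ell^4}\Big)\le\frac C{\ell^2},\label{S2}\\
\int_\A g^2(1-|v|^2)\le C\Big(\frac{N\ep^3}{\ell}+\frac{\lambda^2}{\ell^2}\Big)\le C\ep^{2/3}.\label{S3}
\end{gather}

\emph{Step 2: the quadratic terms.} Let $\E_0[v]=\int_\A g^2(|\nabla v|^2-2\vec B\cdot j(v))$. On $S$ use $2|\vec B\cdot j(v)|\le b^2+|\nabla v|^2$, the bound $|b|+|X_0|\le C/\ep$, and \eqref{S1}. Outside $S$ the terms linear in $Q$ integrate to zero. This gives
\[
\E_0[v]\le\int_\A g^2\big(|X_0|^2-2\vec B\cdot X_0\big)+\int_{\A\setminus S}g^2|Q|^2+\frac{CN}\ell+\frac C{\ell^2}.
\]
Replacing $X_0$ by $X_*$ costs $\OO(1/\ep)$. By \eqref{Xstar}, \eqref{Xprop} and $F'=2g^2b$,
\[
\int_\A g^2\big(|X_*|^2-2\vec B\cdot X_*\big)=D^2I_*+DF(R_*)-D(1-\alpha)F(1),
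\]
and the last term is again $\OO(1/\ep)$. Next, \eqref{gTF} and $N\ell\ge1$ give $g^2\le g^2(R_*)+C\ell^{-1}(\ep^{1/3}+|y|)$. Since
\[
\int_{|y|>2\tau}\frac{dy}{e^{2|y|}-1}=-\log(1-e^{-4\tau})\le\frac L2+\log L,
\qquad \int_\R\frac{|y|\,dy}{e^{2|y|}-1}<\infty,
\]
we obtain from \eqref{Q}
\[
\int_{\A\setminus S}g^2|Q|^2\le D\,\frac L2\,g^2(R_*)+C\frac{D\log L}\ell .
\]
Adding up, and using $H(R_*)=-2DI_*$,
\begin{equation}\label{E0}
\E_0[v]\le D^2I_*+DH(R_*)+C\gamma\Om_1\ep^{-2}=-D^2I_*+C\gamma\Om_1\ep^{-2}<0 .
\end{equation}

\emph{Step 3: normalization.} Let $\Psi=c_\ep gve^{in\theta}$ on $\A$ and $\Psi=0$ elsewhere. This function is in $H^1(\B)$. By \eqref{S3} it is normalized for some $c_\ep$ with $0\le c_\ep^2-1\le C\ep^{2/3}$. Then $\E_0[c_\ep v]\le\E_0[v]$ by \eqref{E0}. Moreover
\[
(1-c_\ep^2|v|^2)^2\le2(1-|v|^2)^2+C\ep^{4/3},
\]
so the last term of $\E[c_\ep v]$ is $\OO(\ell^{-2})$, by \eqref{S2} and $\int g^4\le C/\ell$. The equality case of Lemma \ref{lem:dec} concludes the proof.
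\end{proof}

\section{Energy Lower Bound}\label{sec:low}

The lower bound retains a positive term, which will give the vorticity asymptotics.

\begin{pro}[\textbf{Lower bound}]\label{pro:low}\mbox{}\\
Let $V\subset U$ be the set of Proposition \ref{pro:balls} below. There is a vector field $X$ on $\A$ with
\begin{equation}\label{X}
|X|\le C/\ep,\qquad \|g(X-X_*)\|_2\le C\gamma/\ep,
\end{equation}
such that
\begin{equation}\label{low}
\E[u]\ge-D^2I_*-C\gamma\Om_1\ep^{-2}+\int_{\A\setminus V}g^2|(\nabla-iX)u|^2 .
\end{equation}
\end{pro}

\subsection{Construction of the vortex balls}

Proposition \ref{pro:up} and Lemma \ref{lem:dec} give $\E[u]\le0$. Since $2|\vec B\cdot j|\le\frac12|\nabla u|^2+2b^2|u|^2$ and $\int_\A g^2|u|^2\le1$, it follows that
\begin{equation}\label{apriori}
\int_\A g^2|\nabla u|^2+\frac{g^4}{\ep^2}(1-|u|^2)^2\le\frac C{\ep^2}.
\end{equation}
The lower bound for $g$ on $U$ and the Cauchy-Schwarz inequality then yield
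\begin{equation}\label{aprioriU}
\int_U|\nabla u|^2\le\frac{CL^3}\ep,\qquad\int_U(1-|u|^2)^2\le C\ep^2L^6,\qquad
\int_U\big|1-|u|^2\big|\,|\nabla u|\le C\ep^{1/2}L^{9/2}.
\end{equation}

\begin{pro}[\textbf{Vortex balls}]\label{pro:balls}\mbox{}\\
There are a set $V\subset U$ and finitely many disjoint closed balls $B_i=B(a_i,r_i)\subset V$, $i\in J$, with the following properties, where $d_i=\deg(u,\dd B_i)$.
\begin{enumerate}
\item $\big||u|^2-1\big|\le L^{-1}$ on $U\setminus V$ and on each $\dd B_i$.
\item $|V|\le C\ell L^{-8}$, and $\int_V|j|+\sum_{i\in J}r_i|d_i|\le CL^{-2}$.
\item $\int_{B_i}g^2|\nabla u|^2\ge\pi|d_i|\,g^2(a_i)\,(L-C\log L)$ for each $i\in J$.
\item For every Lipschitz function $\phi$ on $\R^2$ that vanishes outside $U$,
\[
\Big|\int\phi\,\mu-2\pi\sum_{i\in J}d_i\phi(a_i)\Big|\le CL^{-1}\|\nabla\phi\|_\infty .
\]
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1: initial covering.} Let $f=L^2(1-|u|^2)^2$ and $K_s=\{x\in\overline U:f(x)\ge s\}$. The boundary of $K_s$ lies in $\{f=s\}\cup(K_s\cap\dd U)$. Integration along radii gives $\int_{\dd U}|\psi|\le C\int_U(|\nabla\psi|+|\psi|/\ell)$, which we apply to $\psi=\min(f,1)$. On $\{f<1\}$ we have $|u|\le2$. The coarea formula and \eqref{aprioriU} therefore give
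\[
\int_0^1\mathrm{length}(\dd K_s)\,ds\le C\int_{U\cap\{f<1\}}|\nabla f|+\frac C\ell\int_Uf\le C\ep^{1/2}L^{13/2}.
\]
Put $\sigma_0=\ep^{1/2}L^7$. By Sard's theorem for $f$ and $f|_{\dd U}$, we can choose $s\in(0,1)$ so that the boundary of $K=K_s$ consists of finitely many disjoint Jordan curves of total length less than $\sigma_0$. Each curve, with the region it encloses, lies in an open ball whose radius is its length. So $K$ is covered by finitely many open balls, and we may arrange that their radii add up to $\sigma_0$.

On $\overline U\setminus K$ we have $||u|^2-1|<L^{-1}$. There the phase gradient $p=j/|u|^2$ is smooth and curl free, and $|p|\le|\nabla u|/|u|\le2|\nabla u|$.

\emph{Step 2: growth.} Two closed balls that meet are contained in a closed ball whose radius is the sum of theirs. Take the closures of the initial balls and merge them in this way until they are disjoint. Dilate them about their centers by a common factor until two touch, merge again, and continue. Only finitely many mergers occur.

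For each $\sigma\ge\sigma_0$ we obtain a family $\fB(\sigma)$ of disjoint closed balls in $\R^2$ with total radius $\sigma$. Their interiors cover $K$, and each ball lies in one ball of every later family. Between mergers the radii obey $dr(B)/r(B)=d\sigma/\sigma$, and the annuli swept out do not overlap. Polar coordinates thus give, for every Borel function $w\ge0$,
\begin{equation}\label{sweep}
\int_{\sigma_0}^\sigma\ \sum_{B\in\fB(t)}r(B)\int_{\dd B}w\ \frac{dt}t\le\sum_{B\in\fB(\sigma)}\int_Bw .
\end{equation}

\emph{Step 3: the stopping time.} Let $V(\sigma)$ be the part of $U$ covered by $\fB(\sigma)$, and let $\sigma_1=2L^{-8}$. A ball of radius $r(B)\le\sigma_1$ meets $U$ inside a sector of opening $Cr(B)$. Hence $|V(\sigma_1)|\le C\ell L^{-8}$. Using $(1+|u|)^2\le C+C(1-|u|^2)^2$ and \eqref{aprioriU}, we find
\begin{equation}\label{smallV}
\int_{V(\sigma_1)}(1+|u|)|\nabla u|\le C\big(\ell L^{-8}+\ep^2L^6\big)^{1/2}\Big(\frac{L^3}\ep\Big)^{1/2}\le CL^{-2}.
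\end{equation}
By \eqref{sweep} with $w=\one_U|\nabla u|$, there is a $\sigma\in[\sigma_1/2,\sigma_1]$ such that
\begin{equation}\label{stop}
\sum_{B\in\fB(\sigma)}r(B)\int_{\dd B\cap U}|p|\le CL^{-2}.
\end{equation}
Fix this $\sigma$ and set $V=V(\sigma)$. Let $(B_i)_{i\in J}$ be the balls of $\fB(\sigma)$ that satisfy
\begin{equation}\label{good}
r_i\le L^{-1}\dist(a_i,\R^2\setminus U).
\end{equation}
They lie in $U$, and item 1 holds. Item 2 follows from \eqref{smallV} and \eqref{stop}, because $2\pi d_i=\oint_{\dd B_i}p\cdot dx$.

\emph{Step 4: the energy of a ball.} Let $i\in J$ and $\sigma_0\le t\le\sigma$. The balls of $\fB(t)$ inside $B_i$ cover $K\cap B_i$, so their degrees $d_B$ add up to $d_i$. Each of them satisfies $r(B)\int_{\dd B}|p|^2\ge2\pi d_B^2\ge2\pi|d_B|$, by Cauchy-Schwarz. So \eqref{sweep} with $w=\one_{B_i\setminus K}|p|^2$ gives
\[
\int_{B_i\setminus K}|p|^2\ge2\pi|d_i|\log\frac\sigma{\sigma_0}\ge\pi|d_i|(L-30\log L).
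\]
Outside $K$ we have $|\nabla u|^2\ge(1-L^{-1})|p|^2$. By \eqref{good}, $z$ varies on $B_i$ by at most $Cz(a_i)/L$. Thus $g^2\ge(1-C/L)g^2(a_i)$ on $B_i$, by \eqref{gTF}. Item 3 follows.

\emph{Step 5: the Jacobian.} Assume $\|\nabla\phi\|_\infty\le1$. On $U\setminus V$ we have $j-p=(|u|^2-1)p$. By \eqref{aprioriU}, \eqref{smallV} and Stokes' formula,
\[
\int\phi\,\mu=-\int_{U\setminus V}\np\phi\cdot p+\OO(L^{-2})
=\sum_{B\in\fB(\sigma)}\int_{\dd B\cap U}\phi\,p\cdot dx+\OO(L^{-2}),
\]
with circles oriented counterclockwise. For $i\in J$, we have $|\phi-\phi(a_i)|\le r_i$ on $\dd B_i$, and the constant $\phi(a_i)$ contributes $2\pi d_i\phi(a_i)$. On any other ball \eqref{good} fails, so
\[
|\phi|\le\dist(\cdot,\R^2\setminus U)\le(L+1)\,r(B).
\]
The total error is at most $L+1$ times the sum in \eqref{stop}. This proves item 4.
\end{proof}

\subsection{Completion of the proofs of Proposition \ref{pro:low} and Theorem \ref{th3}}

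\begin{proof}[Proof of Proposition \ref{pro:low}]
\emph{Step 1: the field $X$.} We shrink $\Phi_*$ slightly and cut it off. Let
\[
\xi=\min\Big(1,\frac{L^2}\ell\dist(\cdot,\R^2\setminus U)\Big),\qquad
\Phi=(1-M\gamma)\,\xi\,\Phi_*,\qquad X=\vec B-\frac{\np\Phi}{2g^2},
\]
with $\Phi=0$ outside $U$. By \eqref{obstacle} and item 3 of Proposition \ref{pro:balls}, we can fix the constant $M$ so large that
\begin{equation}\label{pay}
2\pi|d_i|\,|\Phi(a_i)|\le\int_{B_i}g^2|\nabla u|^2\qquad\text{for all }i\in J .
\end{equation}

By \eqref{Xprop}, $|\nabla\Phi_*|\le Cg^2/\ep$. Also $\Phi_*(R_<)=0$ and $|\Phi_*(1)|\le1$. The gradient of $\xi$ is supported in two layers of $U$. In the inner one, $z\le CL^{-2}$, so \eqref{gTF} gives $|\Phi_*|\le CL^{-4}/\ep$, while $\ell g^2\ge cL^{-2}$. In the outer one, $|\Phi_*|\le CL^{-2}/\ep$ and $\ell g^2\ge c$. In both, $|\Phi_*\nabla\xi|\le Cg^2/\ep$. Hence
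\[
|\nabla\Phi|\le Cg^2/\ep\le C/(\ep\ell),\qquad |X|\le C/\ep .
\]
Where $\xi=1$ we have $X-X_*=M\gamma(\vec B-X_*)=\OO(\gamma/\ep)$. The integral of $g^2$ over the rest of $\A$ is $\OO(L^{-2})$. Since $L^{-1}\le\gamma$, this proves \eqref{X}.

\emph{Step 2: completing the square.} The function $\Phi$ vanishes on $\dd\A$, so
\[
\E[u]\ge\int_\A g^2\big(|\nabla u|^2-2X\cdot j\big)+\int\Phi\,\mu .
\]
By \eqref{pay} and items 2 and 4 of Proposition \ref{pro:balls},
\[
\int_Vg^2\big(|\nabla u|^2-2X\cdot j\big)+\int\Phi\,\mu\ge-\frac C{\ep\ell L}\ge-C\gamma\Om_1\ep^{-2}.
\]
On $\A\setminus V$ we use the identity $|\nabla u|^2-2X\cdot j=|(\nabla-iX)u|^2-|X|^2|u|^2$. It only remains to bound the negative term. By \eqref{apriori}, $\int_\A g^2|1-|u|^2|\le C|\A|^{1/2}\le C\ell^{1/2}$. With \eqref{X} and $\|gX_*\|_2^2=D^2I_*$, this gives
\[
\int_\A g^2|X|^2|u|^2\le\big(D\sqrt{I_*}+C\gamma/\ep\big)^2+C\ell^{1/2}\ep^{-2}\le D^2I_*+C\gamma\Om_1\ep^{-2}.\qedhere
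\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Combine Lemma \ref{lem:dec} with Propositions \ref{pro:up} and \ref{pro:low}, and recall that $D^2I_*=H(R_*)^2/(4I_*)$ is of order $\Om_1^2\ep^{-2}$.
\end{proof}

\section{Asymptotics for the Vorticity}\label{sec:vort}

\begin{proof}[Proof of Theorem \ref{th1}]
The same combination shows that the last integral in \eqref{low} is at most $C\gamma\Om_1\ep^{-2}$. On $U\setminus V$ write
\[
j-X_*=\mathrm{Im}\big(\bar u(\nabla-iX)u\big)+(|u|^2-1)X+(X-X_*).
\]
Items 1 and 2 of Proposition \ref{pro:balls}, together with \eqref{X}, give
\[
\|g(j-X_*)\|_{L^2(U\setminus V)}\le C\frac{\sqrt{\gamma\Om_1}}\ep,\qquad\int_V|j-X_*|\le CL^{-2}.
\]
Since $\mu-D\delta_*=\curl(j-X_*)$, every $\phi\in C^1_c(\ab)$ satisfies
\begin{equation}\label{test}
\Big|\int\phi\,(\mu-D\delta_*)\Big|\le C\frac{\sqrt{\gamma\Om_1}}\ep\Big(\int g^{-2}|\nabla\phi|^2\Big)^{1/2}+CL^{-2}\|\nabla\phi\|_\infty .
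\end{equation}
This implies the upper estimate in the theorem.

For the lower estimate, take a radial $\phi_0\in C^1_c(\{\frac14<z<\frac34\})$ with $\phi_0(R_*)=1$ and $|\nabla\phi_0|\le C/\ell$. Both terms in the denominator of $\|\cdot\|_g$ are then $\OO(1)$, by \eqref{gTF}. Hence $\|D\delta_*\|_g\ge cD\ge c\,\Om_1/\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Keep those balls $B_i$, $i\in J$, that lie in $\ab$. A function $\phi\in C^1_c(\ab)$ vanishes somewhere in each discarded ball, so $|\phi(a_i)|\le r_i\|\nabla\phi\|_\infty$ for such a ball. Items 2 and 4 of Proposition \ref{pro:balls} then give
\[
\Big|\int\phi\,(\mu-\mu_e)\Big|\le CL^{-1}\|\nabla\phi\|_\infty .
\]
This is the first estimate, and $L^{-1}\le\Om_1^{3/2}L$ by \eqref{regime}. It also gives $\|\mu-\mu_e\|_g\le C\ep^{-1}L^{-2}$, so the last estimate follows from Theorem \ref{th1}. Finally, \eqref{test} shows that $\int\phi_0\,\mu=D(1+o(1))$. Thus
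\[
\|\mu\|_{(C^1_c(\ab))^*}\ge c\,\ell D\ge c\,\Om_1L\gg\Om_1^{3/2}L.\qedhere
\]
\end{proof}

\section*{Appendix A: The Cost Function}
\addcontentsline{toc}{section}{Appendix A: The Cost Function}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[Proof of Lemma \ref{lem:cost}]
Put $\kappa=3\pi\Om_1/2$ and $\beta=(3\pi^{3/2}\ep)^{-1}$. We can write $rb=\frac2{\sqrt\pi\ep}(z-\bar z)$, where the constant $\bar z$ is bounded by Lemma \ref{lem:g}. Since $dr/r=(1+\OO(\ell))\,\ell\,dz/\sqrt\pi$, formula \eqref{gTF} gives
\[
F=12\beta\Big(\int_0^{z_+}s(s-\bar z)\,ds+\OO(\ep^{1/3})\Big).
\]
The bound $|F(1)|\le1$ forces $\bar z=\frac23+\OO(\ep^{1/3})$. For $z\ge L^{-2}$ we have $\ep^{1/3}\le\kappa^2z$. On $U$ we therefore obtain
\begin{equation}\label{FH}
\begin{gathered}
F=\beta z\big(-4z(1-z)+\OO(\kappa^2)\big),\qquad \tfrac L2g^2=\beta z\big(1-\kappa+\OO(\kappa^2)\big),\\
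H=\beta z\big((2z-1)^2-\kappa+\OO(\kappa^2)\big).
\end{gathered}
\end{equation}
As $z(R_*)=\frac12+\OO(\kappa)$, we get $H(R_*)=-\frac12\beta\kappa(1+\OO(\kappa))$, which is the stated value. In the same way,
\[
2\pi\int_{R_<}^rg^2\,\frac{ds}s=z_+^2+\OO(\ep^{1/3}).
\]
By \eqref{hstar}, this gives $\alpha=\frac34+\OO(\kappa)$ and $I_*=h_*(R_*)=\frac3{64\pi^2}+\OO(\kappa)$. Formula \eqref{hstar} also shows that $0\le h_*\le Cz$ on $U$, and that $|dh_*/dz|\le C$.

We turn to \eqref{obstacle}. On $U$ we have $\Phi_*\le C\beta\kappa z\le\frac L2g^2$, by \eqref{FH} and $D\le C\beta\kappa$. For the opposite bound it suffices to prove
\begin{equation}\label{goal}
\Phi_*+\tfrac L2g^2=H+2Dh_*\ge-C\beta\kappa^2z .
\end{equation}
Let $t=|2z-1|$. If $t^2\ge\kappa$, then \eqref{goal} follows from \eqref{FH} and $h_*\ge0$. Otherwise $\frac14\le z\le\frac{1+t}2$, and the bound on $dh_*/dz$ gives
\[
2Dh_*=-H(R_*)\frac{h_*}{h_*(R_*)}\ge\frac{\beta\kappa}2(1-C\kappa-Ct).
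\]
Hence $H+2Dh_*\ge\beta\big(\frac14t^2-C\kappa t-C\kappa^2\big)\ge-C\beta\kappa^2$, and \eqref{goal} holds again.
\end{proof}

\section*{Appendix B: The Giant Vortex Profile}
\addcontentsline{toc}{section}{Appendix B: The Giant Vortex Profile}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Estimates of this type appear in \cite[Sections 2 and 3]{CRY}. The version that we need follows from a local comparison argument.

\begin{proof}[Proof of Lemma \ref{lem:g}]
\emph{Step 1: the phase.} Let $\eta=\int_\A g^2r^{-2}\in[1,R_<^{-2}]$. The energy of $ge^{ik\theta}$ on $\A$ equals $\eta k^2-2\Om k$ plus a term independent of $k$. By the choice of $\omega$, it is least among integers at $k=n$. Thus $|n-\Om/\eta|\le\frac12$. It follows that
\[
|rb|=|\Om r^2-n|\le\Om(1-R_<^2)+\tfrac12\le\frac C\ep,\qquad |F(1)|=\frac{|\Om-n\eta|}\pi\le1 .
\]

\emph{Step 2: comparison.} Let $W=\frac{\ep^2}2(\hat\mu+\Om^2r^2-b^2)$. Then $W'(r)=\ep^2n^2r^{-3}=\OO(\ell^{-2})$. In the variable $t=\log r$, equation \eqref{eqg} reads
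\begin{equation}\label{ode}
g_{tt}=2\ep^{-2}r^2(g^2-W)\,g .
\end{equation}
Extend $g$, $W$ and the coefficient $r^2$ to all $t\in\R$ by repeated even reflection. By the Neumann condition, $g$ remains a positive $C^2$ solution. The function $W$ remains $C\ell^{-2}$-Lipschitz, and $\frac12\le r^2\le1$. Fix $t_0$, and let $\psi(t)=\cos((t-t_0)/\lambda)$ on the interval $|t-t_0|<\pi\lambda/2$.

The function $g/\psi$ attains its minimum at an interior point $t_1$. There $g_{tt}/g\ge\psi_{tt}/\psi=-\lambda^{-2}$. By \eqref{ode},
\[
g^2(t_0)\ge g^2(t_1)\ge W(t_1)-C\ep^2\lambda^{-2}.
\]
The function $g\psi$ attains its maximum at an interior point $t_2$. There $g_{tt}/g\le\psi\,(1/\psi)_{tt}\le2\lambda^{-2}\psi^{-2}$. By \eqref{ode},
\[
g^2(t_0)\le(g^2\psi^2)(t_2)\le W_+(t_2)+C\ep^2\lambda^{-2}.
\]
Since $\ep^2\lambda^{-2}=\lambda\ell^{-2}$, these two bounds give $|g^2-W_+|\le C\lambda\ell^{-2}$.

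\emph{Step 3: the chemical potential.} Set $z_0=\frac{\sqrt\pi}2\ell\ep^2(\hat\mu+\Om^2\Rh^2)$. As $\ep^2b^2\le C\le\lambda\ell^{-2}$, Step 2 says that
\[
\sqrt\pi\,\ell\,g^2=(z+z_0)_++\OO(\lambda/\ell).
\]
The area element of $\A$ is $2\sqrt\pi\,\ell\,dz$, so the normalization of $g$ gives
\[
2\int_{z(R_<)}^1(z+z_0)_+\,dz=1+\OO(\lambda/\ell).
\]
The left side is at least $1+2z_0$ if $z_0\ge0$, and equals $(1+z_0)_+^2$ if $z_0\le0$. Hence $z_0=\OO(\lambda/\ell)$, which proves \eqref{gTF}. It also gives $\hat\mu\le-\Om^2(\Rh^2-C\lambda)$. Since $\lambda\ll\ep^{8/7}$, we conclude that $\hat\mu\le-\Om^2R_<^2$.
\end{proof}

\end{document}
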